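\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Number of distinct sites visited by a random walker with an arbitrary waiting time distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean number of distinct sites visited by a subdiffusive continuous time random walker has been tabulated for power law and logarithmic waiting time distributions. We obtain its dominant and subdominant terms for every waiting time distribution and in all integer dimensions, with errors that are uniform in the distribution. In dimensions one to five the waiting times enter only through the mean square displacement and a bounded amplitude. We prove that this amplitude converges if and only if the mean square displacement varies regularly. The proof yields a converse of the Darling--Kac theorem that requires the convergence of just one moment. For power law and logarithmic waiting times in two dimensions we correct the published subdominant terms and give the logarithmic expansion to all orders.
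\end{abstract}

\maketitle

How much territory a random walker has covered by time $t$ is measured by $S(t)$, the mean number of distinct lattice sites it has visited~\cite{Montroll,Hughes}. This number governs the kinetics of reactions between mobile particles and a fixed target~\cite{Target}. For a continuous time random walk it depends on the waiting time distribution $\psi(t)$, and it is usually calculated by assuming a form for the tail of $\psi(t)$ and applying a Tauberian theorem~\cite{Blumen}. In this way Yuste, Klafter, and Lindenberg~\cite{YKL} tabulated dominant and subdominant terms in all dimensions for \emph{slow} walks,
\begin{equation}\label{slow}
\psi(t)\sim\frac{\gamma\,t^{-1-\gamma}}{\Gamma(1-\gamma)},\quad 0<\gamma<1,
\end{equation}
and for \emph{ultraslow} walks,
\begin{equation}\label{ultra}
\psi(t)\sim\frac{\beta}{A\,t\ln^{\beta+1}t},\quad \beta>0 .
\end{equation}
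Later work has added evanescence to these models~\cite{Abad} and has treated large deviations for exponential waiting times~\cite{Smith}.

Here we assume nothing about the tail. We first express $S(t)$, including its subdominant terms, through the mean square displacement and a bounded amplitude. We then determine exactly which waiting time distributions make the amplitude converge, that is, for which of them a table with constant coefficients exists. To our knowledge both results are new, and the second takes most of the work. Finally we return to Eqs.~\eqref{slow} and \eqref{ultra} in two dimensions.

The walker takes unbiased nearest neighbor steps on $\mathbb Z^d$. The waiting times are positive, finite, identically distributed, and independent of each other and of the steps. They need not have a density. We write $\psi(u)$ for their Laplace transform and $\Psi(t)$ for the probability that one of them exceeds $t$. Let $\theta_n$ be the time of step $n$, with $\theta_0=0$, and let $K(t)$ be one plus the number of steps taken up to time $t$, so that $\Pr(K>n)=\Pr(\theta_n\le t)$. We set
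\begin{equation}
U(t)=\langle K(t)\rangle=1+\langle r^2(t)\rangle,\qquad Y(t)=\frac{K(t)}{U(t)} .
\end{equation}
The renewal function $U(t)$ is finite and tends to infinity with $t$. Throughout, $T$ is an independent exponential variable of unit mean, $\widehat\gamma=0.5772\ldots$ is Euler's constant, and $c$ and $C$ are positive constants that may change from line to line.

Let $F_n$ be the probability of a first return to the origin at step $n$, let $R=\sum_nF_n$, and let $G(z)=[1-\sum_nF_nz^n]^{-1}$ be the lattice Green function at the origin. Step $n$ reaches a new site with probability $1-\sum_{j\le n}F_j$~\cite{Hughes}. The mean number of sites visited in $n$ steps is therefore $S_n=s(n+1)$, where
\begin{equation}\label{sdef}
s(x)=(1-R)x+\sum_{n\ge1}F_n\min(n,x)
\end{equation}
is increasing and concave, and
\begin{equation}\label{sub}
S(t)=\langle s(K)\rangle .
\end{equation}

To control this average we use a comparison from reliability theory~\cite{Esary,Barlow}, whose short proof we recall. Independence of the waiting times gives $\Pr(K>n+j)\le\Pr(K>n)\Pr(K>j)$. Summing over $j\ge0$, we find that $E_n=\langle(K-n)_+\rangle$ obeys $E_n\le U(E_n-E_{n+1})$. Hence
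\begin{equation}\label{En}
E_n=\sum_{j\ge n}\Pr(K>j)\le U(1-1/U)^n .
\end{equation}
Equality holds for the geometric variable $K_g\in\{1,2,\dots\}$ of mean $U$. A convex function on the positive integers is an affine function plus a nonnegative combination of the functions $(x-n)_+$, so its average over $K$ is at most its average over $K_g$. Moreover, a sum of $K_g$ unit exponentials has the law of $UT$. Jensen's inequality now gives, for every convex $f$ on $(0,\infty)$,
\begin{equation}\label{convex}
f(1)\le\langle f(Y)\rangle\le\langle f(K_g/U)\rangle\le\langle f(T)\rangle .
\end{equation}
In particular, $Y^\alpha$ is uniformly integrable over all $\psi$ and $t$ for each $\alpha>-1$. The choice $f(y)=-s(Uy)$ yields
\begin{equation}\label{bounds}
\frac{U}{G(1-1/U)}\le S(t)\le s(U)
\end{equation}
for every waiting time distribution and at every time.

To locate $S(t)$ between these bounds we need the first return probabilities. They vanish for odd $n$, while for even $n\to\infty$
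\begin{equation}\label{Fn}
F_n\sim 2W(n)/n^2,
\end{equation}
where $W(x)$ is $x^p$ times a slowly varying function. The known results are as follows.
\begin{itemize}
\item For $d=1$~\cite{Hughes},
\begin{equation}
W(x)=(x/2\pi)^{1/2},\quad p=1/2,
\end{equation}
and $S_n=(8n/\pi)^{1/2}[1+1/(4n)+O(n^{-2})]$.
\item For $d=2$~\cite{Jain},
\begin{equation}
W(x)=\pi x/\ln^2(8x),\quad p=1,
\end{equation}
and $S_n$ has the asymptotic expansion~\cite{Henyey}
\begin{equation}\label{HS}
S_n\sim\sum_{j\ge0}\frac{\pi n}{\ln^{j+1}(8n)}\,
\partial_x^j\frac1{\Gamma(2-x)}\Big|_{x=0}.
\end{equation}
\item For $d\ge3$~\cite{Doney},
\begin{equation}
W(x)=c_d\,x^{2-d/2},\quad p=2-d/2,
\end{equation}
with $c_d=(1-R)^2(d/2\pi)^{d/2}$.
\end{itemize}

The fluctuations of the number of steps will enter through the strictly convex function
\begin{equation}
f_p(y)=\int_1^y(y-x)x^{p-2}dx=\frac{y^p-1-p(y-1)}{p(p-1)},
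\end{equation}
with $f_1(y)=y\ln y-y+1$ and $f_0(y)=y-1-\ln y$. For a positive variable $X$ we put $D_p[X]=\langle f_p(X/\langle X\rangle)\rangle$, a measure of dispersion known as the generalized entropy index~\cite{Shorrocks}. We call $D_p(t)\equiv D_p[K(t)]$ the amplitude. By Eq.~\eqref{convex},
\begin{equation}\label{range}
0\le D_p(t)\le D_p[T]<\infty,\qquad p>-1 .
\end{equation}

Let $d\le5$, and let $s'$ be the right derivative of $s$. Equation~\eqref{sdef} gives
\begin{equation}\label{taylor}
s(Uy)=s(U)+Us'(U)(y-1)-W(U)\varphi_U(y),
\end{equation}
where
\begin{equation}
\varphi_U(y)=\frac1{W(U)}\sum_nF_n\,|Uy-n|
\end{equation}
and the sum runs over $\min(U,Uy)<n\le\max(U,Uy)$. By Eq.~\eqref{Fn} this is asymptotically a Riemann sum, and $\varphi_U(y)\to f_p(y)$ as $U\to\infty$, uniformly on compact subsets of $(0,\infty)$. We also have $F_n\le CW(n)/n^2$, while $W(n)/W(U)$ is at most $C(n/U)^{-1/2}$ for $n\le U$ and $C(n/U)^2$ for $n\ge U$. Thus both $\varphi_U(y)$ and $f_p(y)$ are bounded by $C(y^{-1/2}+y^2)$ for $y\ge1/U$. We set $y=Y$ in Eq.~\eqref{taylor} and average. The linear term drops out, and uniform integrability gives our first result,
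\begin{equation}\label{master}
S(t)=s(U)-W(U)\left[D_p(t)+o(1)\right],\quad d\le5 .
\end{equation}
The $o(1)$ tends to zero as $U\to\infty$, uniformly over all waiting time distributions.

We now insert the behavior of $s$ in each dimension. For $d=1$ one can go a term beyond Eq.~\eqref{master}. Indeed $s(n)=(8/\pi)^{1/2}(n^{1/2}-n^{-1/2}/4)+O(n^{-3/2})$, and $\langle K^{-3/2}\rangle\le\langle K_g^{-3/2}\rangle\le C/U$, so that
\begin{equation}\label{d1}
S(t)=\sqrt{\frac{8U}{\pi}}\left[\langle Y^{1/2}\rangle-\frac{\langle Y^{-1/2}\rangle}{4U}\right]+O\!\left(\frac1U\right).
\end{equation}
For $d=2$,
\begin{equation}\label{d2}
\begin{aligned}
S(t)&=\frac{\pi U}{\ln(8U)}\left[1+\frac{B(t)+o(1)}{\ln(8U)}\right],\\
B(t)&=1-\widehat\gamma-\langle Y\ln Y\rangle\in[0,1-\widehat\gamma].
\end{aligned}
\end{equation}
For $d\ge3$ the excess $S(t)-(1-R)U$ equals
\begin{equation}\label{d3}
\begin{cases}
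4c_3U^{1/2}\,[\langle Y^{1/2}\rangle+o(1)],&d=3\\[1mm]
\ell(U)+c_4\langle\ln Y\rangle+o(1),&d=4\\[1mm]
a_5-\frac43c_5U^{-1/2}\,[\langle Y^{-1/2}\rangle+o(1)],&d=5\\[1mm]
a_d+O(U^{-1}\ln U),&d\ge6 .
\end{cases}
\end{equation}
Here $a_d=\sum_nnF_n$ and $\ell(U)=s(U)-(1-R)U\sim c_4\ln U$. The last line follows from $0\le(1-R)n+a_d-s(n)\le C/n$ and $\langle 1/K\rangle\le\langle1/K_g\rangle=\ln U/(U-1)$.

It remains to ask when the coefficients in these formulas become constants. Recall that $U$ varies regularly with index $\gamma$ if
\begin{equation}\label{RV}
\lim_{t\to\infty}U(\lambda t)/U(t)=\lambda^\gamma\quad\text{for all }\lambda>0 .
\end{equation}
For $0\le\gamma<1$ this is equivalent to regular variation of $\Psi$ with index $-\gamma$, and for $\gamma=1$ to slow variation of $\int_0^t\Psi$~\cite{BGT}. Under Eq.~\eqref{RV}, the Darling--Kac theorem~\cite{Darling,BGT} states that $Y(t)$ converges in law to a Mittag-Leffler variable of unit mean, which is exponential for $\gamma=0$ and constant for $\gamma=1$. By uniform integrability,
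\begin{equation}\label{ML}
\langle Y^\alpha\rangle\to\frac{\Gamma(1+\alpha)\,\Gamma(1+\gamma)^\alpha}{\Gamma(1+\alpha\gamma)},\quad\alpha>-1,
\end{equation}
and $\langle\ln Y\rangle$ and $\langle Y\ln Y\rangle$ tend to the derivatives of the right side at $\alpha=0$ and $\alpha=1$. For instance,
\begin{equation}\label{Blim}
B(t)\to\gamma\,\frac{\Gamma'(1+\gamma)}{\Gamma(1+\gamma)}-\ln\Gamma(1+\gamma).
\end{equation}
Our second result is that no other case of convergence exists:

\emph{If $D_p(t)$ has a limit as $t\to\infty$ for one value of $p>-1$, then Eq.~\eqref{RV} holds for some $\gamma\in[0,1]$, and the limit determines $\gamma$.}

The classical converse of the Darling--Kac theorem assumes convergence of the whole distribution~\cite{Darling,BGT}. The closest result we know that uses a single number is Kevei's recent solution of the Dynkin--Lamperti problem~\cite{Kevei}, in which a positive limit of $\Psi(t)U(t)$ forces regular variation. We share his general scheme of passing to scaling limits and examining an extremal one. Our limiting equation is different, and in place of his comparison between two solutions we use a linear equation obtained by differentiating with respect to scale. The proof has six steps.

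It uses some standard facts about subordinators~\cite{Bertoin,Schilling}. A nonzero Bernstein function $\Phi$ is the Laplace exponent of a possibly killed subordinator $\sigma_x$, that is, $\langle e^{-u\sigma_x}\rangle=e^{-x\Phi(u)}$. Its potential function $V(t)=\int_0^\infty\Pr(\sigma_x\le t)\,dx$ is nondecreasing and subadditive, and
\begin{equation}\label{VPhi}
\langle V(T/u)\rangle=1/\Phi(u).
\end{equation}
Let $\mathcal B$ be the set of Bernstein functions with $\Phi(1)=1$. Its elements are concave and lie between $\min(1,u)$ and $\max(1,u)$. Since limits of Bernstein functions are Bernstein functions, $\mathcal B$ is compact under locally uniform convergence on $(0,\infty)$. It is invariant under the rescaling
\begin{equation}\label{rescale}
\Phi(u)\mapsto\frac{\Phi(\lambda u)}{\Phi(\lambda)},\qquad V(t)\mapsto\Phi(\lambda)V(t/\lambda).
\end{equation}
Averaging the inequalities $V(t)\mathbf 1_{T\ge1}\le V(tT)\le(1+T)V(t)$ shows that on $\mathcal B$
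\begin{equation}\label{Vbound}
\tfrac12\min(1,t)\le V(t)\le e\max(1,t).
\end{equation}
Convergence of $\Phi$ implies convergence of $V$ at continuity points of the limit. By Eq.~\eqref{Vbound} and dominated convergence, $D_p[V(T/u)]$ is therefore continuous on $\mathcal B$ for each $u>0$ and $p>-1$.

First, we turn the hypothesis $D_p(t)\to\Delta$ into an exact equation. The function $\Phi_\epsilon(u)=[1-\psi(\epsilon u)]/[1-\psi(\epsilon)]$ belongs to $\mathcal B$, and its potential function is $V_\epsilon(t)=[1-\psi(\epsilon)]U(t/\epsilon)$. The variable $K(T/\epsilon)$ is geometric with mean $1/[1-\psi(\epsilon)]$. Divided by this mean it equals $V_\epsilon(T)Y(T/\epsilon)$. Averaging $f_p$ of this product, first at fixed $T$, we obtain
\begin{equation}
D_p[K(T/\epsilon)]=D_p[V_\epsilon(T)]+\langle V_\epsilon(T)^pD_p(T/\epsilon)\rangle .
\end{equation}
As $\epsilon\to0$ the normalized geometric variable becomes exponential, so the left side tends to $D_p[T]$. By Eqs.~\eqref{range} and \eqref{Vbound} the last term is $\Delta\langle V_\epsilon(T)^p\rangle+o(1)$, and $\langle V_\epsilon(T)^p\rangle=1+p(p-1)D_p[V_\epsilon(T)]$. Hence
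\begin{equation}\label{kdef}
D_p[V_\epsilon(T)]\to k\equiv\frac{D_p[T]-\Delta}{1+p(p-1)\Delta}\ge0,
\end{equation}
where the denominator lies between $1$ and $\Gamma(1+p)$. Since $D_p[V_\epsilon(T/u)]=D_p[V_{\epsilon u}(T)]$, every limit point of $\Phi_\epsilon$ belongs to
\begin{equation}\label{Kdef}
\mathcal K=\{\Phi\in\mathcal B:\ D_p[V(T/u)]=k\ \text{for all }u>0\}.
\end{equation}
This set is compact and invariant under Eq.~\eqref{rescale}. We shall show that it consists of a single power $u^\gamma$, necessarily with $0\le\gamma\le1$. Then $V_\epsilon(t)\to t^\gamma/\Gamma(1+\gamma)$, which gives Eq.~\eqref{RV}.

Second, we dispose of the two extreme cases. If $\mathcal K$ contains the function $1$, then $k=0$. Strict convexity forces every $V$ to be constant, so $\mathcal K=\{1\}$. If $\mathcal K$ contains the function $u$, then $k=D_p[T]$. For any $\Phi\in\mathcal K$, the variable $Z=\int_0^\infty\mathbf 1_{\sigma_x\le T}\,dx$ is a unit exponential, because $\Pr(\sigma_x\le T)=e^{-x}$. Its mean at fixed $T$ is $V(T)$. Equality in Jensen's inequality then forces $V(T)=Z$. A nondecreasing $V$ that preserves the exponential law is the identity, so $\mathcal K=\{u\}$. From now on $\mathcal K$ contains neither $1$ nor $u$.

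Third, we show that the subordinators in $\mathcal K$ have densities. Under Eq.~\eqref{rescale} with $\lambda\to\infty$, a bounded $\Phi$ tends to $1$, and a $\Phi$ with positive drift $\lim_{u\to\infty}\Phi(u)/u$ tends to $u$. Thus every $\Phi\in\mathcal K$ is unbounded and has no drift. The open sets $\{\Phi:\Phi(\Lambda)>2\}$ increase with $\Lambda$ and cover $\mathcal K$, so one of them contains it. By rescaling, $\Phi(\Lambda u)>2\Phi(u)$ for all $u>0$ and all $\Phi\in\mathcal K$. It follows that $\Phi(0^+)=0$, so there is no killing, and that $\Phi(u)\ge u^\omega/2$ for $u\ge1$, with $\omega=\ln2/\ln\Lambda$.

In the absence of killing, convergence in $\mathcal K$ implies convergence in law of each $\sigma_x$. Therefore
\begin{equation}
-\ln|\langle e^{i\sigma_1}\rangle|=\int_0^\infty(1-\cos t)\,\Pi(dt)
\end{equation}
is continuous on $\mathcal K$, where $\Pi$ is the L\'evy measure. It is positive because $\Pi$ has infinite mass near the origin, so it has a positive minimum on $\mathcal K$. Rescaling once more gives, uniformly on $\mathcal K$,
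\begin{equation}
|\langle e^{i\xi\sigma_x}\rangle|\le e^{-cx\Phi(|\xi|)}\le e^{-cx|\xi|^\omega/2},\quad|\xi|\ge1 .
\end{equation}
By Fourier inversion each $\sigma_x$, $x>0$, has a density $P_x(t)$, and $V$ is locally absolutely continuous. The function
\begin{equation}
Q(t)=\int_1^2P_x(t)\,dx
\end{equation}
is uniformly continuous and, by dominated convergence, depends continuously on $\Phi\in\mathcal K$ in the uniform norm. Finally, $Q$ is positive at points arbitrarily close to the origin. Otherwise we would have $\sigma_x\ge c$ almost surely for some $x$, whence $\Phi(u)\ge cu/x$, and there would be a drift.

Fourth, we derive the linear equation. Consider the local exponent $\nu(t)=tV'(t)/V(t)$ and its smallest value,
\begin{equation}
m=\inf_{\Phi\in\mathcal K}\ \operatorname*{ess\,inf}_{t>0}\ \nu(t)\in[0,\infty).
\end{equation}
For each $\Phi\in\mathcal K$ the function
\begin{equation}
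h(t)=tV'(t)-mV(t)
\end{equation}
is nonnegative almost everywhere. Let $\mathcal L$ denote the Laplace transform. If $g$ is locally absolutely continuous on $(0,\infty)$ and piecewise monotone, and $\langle|g(T/u)|\rangle$ is finite for all $u>0$, Fubini's theorem gives
\begin{equation}\label{rules}
\mathcal L[g]=\frac{\langle g(T/u)\rangle}{u},\qquad
\mathcal L[tg']=-\partial_u\langle g(T/u)\rangle .
\end{equation}
Thus $\mathcal L[V]=1/(u\Phi)$ and $\mathcal L[tV']=\Phi'/\Phi^2$. With $V$ evaluated at $T/u$ and $\kappa=1+p(p-1)k>0$, the condition in Eq.~\eqref{Kdef} reads
\begin{equation}
\begin{aligned}
\langle V^p\rangle&=\kappa\,\Phi^{-p},&&p\ne0,1,\\
\langle\ln V\rangle&=-k-\ln\Phi,&&p=0,\\
\langle V\ln V\rangle&=(k-\ln\Phi)/\Phi,&&p=1 .
\end{aligned}
\end{equation}
Applying Eq.~\eqref{rules} to these identities, one finds that $V$ and $tV'$ satisfy the same linear equation. So does their combination $h$:
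\begin{align}
\mathcal L[V^{p-1}h]&=\kappa\,\Phi^{1-p}\mathcal L[h],&&p\ne1,\label{lin}\\
\mathcal L[h\ln V]&=(k-\ln\Phi)\,\mathcal L[h],&&p=1.\label{lin1}
\end{align}

These equations can be written with positive kernels. For $\alpha>0$, $\Phi^{-\alpha}$ is the Laplace transform of
\begin{equation}
w_\alpha(t)=\int_0^\infty\frac{x^{\alpha-1}}{\Gamma(\alpha)}P_x(t)\,dx\ge\frac{Q(t)}{2\Gamma(\alpha)} .
\end{equation}
Hence $1/(3+\ln\Phi)$ is, for $u\ge1$, the transform of $w=\int_0^\infty e^{-3\alpha}w_\alpha\,d\alpha\ge cQ$. Denoting convolution by a star, we invert Eqs.~\eqref{lin} and \eqref{lin1} to get, almost everywhere,
\begin{equation}
h=\begin{cases}
\kappa^{-1}\,w_{1-p}*(V^{p-1}h),&p<1\\
w*[(3+k-\ln V)h],&p=1\\
\kappa\,V^{1-p}\,(w_{p-1}*h),&p>1 .
\end{cases}
\end{equation}
On $(0,2)$ we have $V\le2e$, and so $3+k-\ln V\ge1$. In all three cases it follows that
\begin{equation}\label{harnack}
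h(t)\ge c\,(Q*h)(t)\quad\text{for almost all }t\in(0,2),
\end{equation}
with the same constant $c>0$ for every $\Phi\in\mathcal K$.

Fifth, we show that $\mathcal K$ contains the power $u^m$. Choose $\Phi_n\in\mathcal K$ such that $\nu_n<m+1/n$ on a set of positive measure. After rescaling, this set meets $[1,2)$ in positive measure, and it contains a point $t_n\in[1,2)$ at which Eq.~\eqref{harnack} holds. Then
\begin{equation}\label{small}
c\int_0^{t_n}Q_n(t_n-t)h_n(t)\,dt\le h_n(t_n)\le 2e/n .
\end{equation}
Pass to a subsequence along which $t_n\to t_\infty$ and $\Phi_n\to\Phi_\infty\in\mathcal K$, and pick $y\in(0,1)$ with $Q_\infty(y)>0$. Since $Q_n\to Q_\infty$ uniformly, there is an interval $[a,b]\subset(0,2)$ around $t_\infty-y$ on which $Q_n(t_n-t)$ is bounded away from zero for large $n$. Equation~\eqref{small} gives
\begin{equation}
\int_a^bh_n\,dt=\big[tV_n(t)\big]_a^b-(1+m)\int_a^bV_n\,dt\to0 .
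\end{equation}
As $V_\infty$ is continuous, $V_n\to V_\infty$ pointwise, and the same expression tends to $\int_a^bh_\infty\,dt$. Thus $h_\infty=0$ almost everywhere on $[a,b]$.

By Eq.~\eqref{harnack}, the continuous function $Q_\infty*h_\infty$ then vanishes on $[a,b]$. Pick $y'\in(0,b-a)$ with $Q_\infty(y')>0$. Because $Q_\infty$ is positive in a neighborhood of $y'$, the function $h_\infty$ also vanishes almost everywhere on $[a-y',b-y']\cap(0,\infty)$. Repeating this argument finitely many times gives $h_\infty=0$ almost everywhere on $(0,b)$, so $V_\infty(t)=Ct^m$ there. We now rescale $\Phi_\infty$ with $\lambda\to\infty$. Any limit point belongs to $\mathcal K$ and has a potential function proportional to $t^m$ for all $t>0$. Consequently
\begin{equation}\label{km}
k=D_p[T^m].
\end{equation}

Sixth, we compare an arbitrary $\Phi\in\mathcal K$ with this power. The variables $X=V(T)$ and $X_0=T^m/\Gamma(1+m)$ both have unit mean. Since $\nu\ge m$, their ratio is nondecreasing in $T$. Hence there is a $t_0>0$ such that $X\le X_0$ for $T<t_0$ and $X\ge X_0$ for $T>t_0$. Let $x_0$ be the value of $X_0$ at $T=t_0$. Convexity gives
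\begin{equation}\label{cross}
\begin{aligned}
f_p(X)-f_p(X_0)&\ge f_p'(X_0)(X-X_0)\\
&\ge f_p'(x_0)(X-X_0),
\end{aligned}
\end{equation}
and the first inequality is strict wherever $X\ne X_0$. The last expression has zero mean, and so does the first by Eq.~\eqref{km}. Therefore $X=X_0$ almost surely, and $\mathcal K=\{u^m\}$. Equation~\eqref{cross}, applied to two different powers, also shows that $D_p[T^\gamma]$ is strictly increasing in $\gamma$. Thus $\Delta$ determines $\gamma$ through Eq.~\eqref{kdef}, and the proof is complete.

Combining this result with Eqs.~\eqref{master} and \eqref{ML}, we arrive at the following criterion. \emph{In each dimension $1\le d\le5$, the limit}
\begin{equation}\label{criterion}
\lim_{t\to\infty}\frac{s(U)-S(t)}{W(U)}
\end{equation}
\emph{exists if and only if $\langle r^2(t)\rangle$ varies regularly.} The limit is a continuous one-to-one function of the index $\gamma$, and it decreases from $D_p[T]$ at $\gamma=0$ to zero at $\gamma=1$. In particular, the bounds in Eq.~\eqref{range} cannot be improved.

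We now return to the slow and ultraslow walks on the square lattice. By Watson's lemma, Eq.~\eqref{HS} implies that for every $J>0$
\begin{equation}
s(n)=\pi\int_0^{1/2}\frac{8^{-x}n^{1-x}}{\Gamma(2-x)}\,dx+O\!\left(\frac n{\ln^J(8n)}\right).
\end{equation}
We average over $n=K$, treating $K\le\sqrt U$ and $K>\sqrt U$ separately in the error term. For any waiting time distribution this gives
\begin{equation}\label{allorders}
S(t)=\pi\int_0^{1/2}\frac{8^{-x}\langle K^{1-x}\rangle}{\Gamma(2-x)}\,dx+O\!\left(\frac U{\ln^JU}\right).
\end{equation}

Equation~\eqref{slow} alone fixes $U(t)$ only up to a factor $1+o(1)$. It suffices for Eqs.~\eqref{d2} and \eqref{Blim}, but an expansion in $t$ requires a rate, and we assume
\begin{equation}\label{rate}
\Psi(t)=\frac{t^{-\gamma}}{\Gamma(1-\gamma)}\left[1+O(t^{-\delta})\right]
\end{equation}
for some $\delta\in(0,\gamma]$. Let $\sigma_x$ be the stable subordinator with $\Phi=u^\gamma$. The variable $\sigma_1$ has a bounded density, and its tail also obeys Eq.~\eqref{rate}. Couple each waiting time to a unit increment of $\sigma$ by matching quantiles. Then $|\theta_1-\sigma_1|\le C(1+\sigma_1)^{1-\delta}$, which has a finite moment of some order $\zeta\in(\gamma,1)$, and so $\langle|\theta_n-\sigma_n|^\zeta\rangle\le Cn$. Distinguishing whether or not $|\theta_n-\sigma_n|$ exceeds $yn^{1/\gamma}$, we get
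\begin{equation}
|\Pr(\theta_n\le t)-\Pr(\sigma_n\le t)|\le Cy+Cn^{1-\zeta/\gamma}y^{-\zeta}.
\end{equation}
For $y=n^{-\eta}$ with $\eta>0$ small, the right side is $O(n^{-\eta})$. We sum this estimate over $1\le n\le t^{\gamma(1+\eta)}$. For larger $n$ we use Eq.~\eqref{En}, both renewal functions being of order $t^\gamma$. The sum of the left side over all $n$ is then $O(t^{\gamma(1-\eta^2)})$.

For stable waiting times, $K$ differs by at most one from $\int_0^\infty\mathbf 1_{\sigma_x\le t}\,dx$, which has the Mittag-Leffler law of $(t/\sigma_1)^\gamma$. Since the increments of $n^\alpha$ are at most one for $1/2\le\alpha\le1$, we have, uniformly in this range,
\begin{equation}
\langle K^\alpha\rangle=\frac{\Gamma(1+\alpha)}{\Gamma(1+\alpha\gamma)}\,t^{\alpha\gamma}+O\big(t^{\gamma(1-\eta^2)}\big).
\end{equation}
Substitution in Eq.~\eqref{allorders} and Watson's lemma give the complete asymptotic expansion
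\begin{equation}\label{slowall}
\begin{aligned}
S(t)&\sim\sum_{j\ge0}\frac{\pi t^\gamma(-\gamma)^j}{\ln^{j+1}(8t^\gamma)}\,
\partial_x^j\frac1{\Gamma(x)}\Big|_{x=1+\gamma}\\
&=\frac{\pi t^\gamma}{\Gamma(1+\gamma)\ln(8t^\gamma)}
\left[1+\frac{b_\gamma}{\ln(8t^\gamma)}+\cdots\right],
\end{aligned}
\end{equation}
with $b_\gamma=\gamma\,\Gamma'(1+\gamma)/\Gamma(1+\gamma)$. Reference~\cite{YKL} has $1-\widehat\gamma\approx0.423$ in place of $b_\gamma$. The two agree only in the limit $\gamma\to1$; for example, $b_{1/2}=1-\ln2-\widehat\gamma/2\approx0.018$. The discrepancy arises because the Tauberian theorems used there control only the dominant term.

For the ultraslow walk no further assumption is needed. Since $\Pr(K>n)\le[1-\Psi(t)]^n$, the variable $K$ is stochastically smaller than a geometric variable of mean $1/\Psi$. Hence $U\Psi\le1$ and $S(t)\le1/[\Psi\,G(1-\Psi)]$. As $G$ is increasing, Eq.~\eqref{bounds} now gives
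\begin{equation}
1\le\frac{S(t)\,G(1-1/U)}{U}\le\frac1{U\Psi}.
\end{equation}
Wald's identity for waiting times truncated at $t$ gives $t\le U\int_0^t\Psi$~\cite{Erickson}. Under Eq.~\eqref{ultra}, integration by parts gives $\int_0^t\Psi=t\Psi(t)[1+O(1/\ln t)]$. Thus $U\Psi=1+O(1/\ln t)$, and the lower bound in Eq.~\eqref{bounds} is attained with this relative accuracy in every dimension. On the square lattice $\pi G(z)=\ln[8/(1-z)]\,[1+O(1-z)]$~\cite{Hughes}, so that
\begin{equation}\label{ultraall}
S(t)=\frac{\pi U}{\ln(8U)}\left[1+O\!\left(\frac1{\ln t}+\frac1U\right)\right],
\end{equation}
with $U\sim A\ln^\beta t$. The error is smaller than every power of $1/\ln U$. All corrections in powers of $1/\ln U$ therefore vanish, including the subdominant term given in Ref.~\cite{YKL}.

Three consequences deserve mention. The first concerns the compactness ratio $S(t)/\langle r^2(t)\rangle^{d/2}$ considered in Ref.~\cite{YKL}. For $d=2$ it is asymptotic to $\pi/\ln\langle r^2(t)\rangle$ for all waiting times. For $d=1$ its limit points lie between $\sqrt2$ and $\sqrt{8/\pi}$. It converges precisely when Eq.~\eqref{RV} holds, and the limit is then $\sqrt{2\Gamma(1+\gamma)}/\Gamma(1+\gamma/2)$. A well defined anomalous diffusion exponent is not enough. If the waiting time equals $4^j$ with probability $2^{-j}$, $j\ge1$, then $U(t)$ stays within constant factors of $t^{1/2}$ at long times. But $\Psi$ does not vary regularly, so the limit \eqref{criterion} fails to exist for every $d\le5$. Limit laws along subsequences for such distributions are described in Ref.~\cite{KT}.

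The second concerns an immobile target among independent walkers that start from a Poisson distribution of density $\rho$. Its survival probability is $P(t)=e^{-\rho S(t)}$~\cite{Target,YKL}, so Eq.~\eqref{bounds} gives at all times
\begin{equation}
e^{-\rho s(U)}\le P(t)\le e^{-\rho U/G(1-1/U)} .
\end{equation}
The survival probability can thus be bracketed from the mean square displacement alone. In two dimensions $\ln P(t)\sim-\pi\rho\langle r^2\rangle/\ln\langle r^2\rangle$ for every waiting time distribution.

The third is a statement about renewal processes, since our converse does not refer to the lattice. With $p=2$ it says that the relative variance of the number of renewals up to time $t$ converges if and only if the renewal function varies regularly. Convergence of this one number therefore forces the whole normalized distribution to converge to a Mittag-Leffler law.

In summary, we have extended the dominant and subdominant terms of $S(t)$ on hypercubic lattices from two families of waiting time distributions to all of them. For $d\le5$ we have shown that regular variation is necessary as well as sufficient for the amplitude to converge. For $d\ge6$ the first two terms depend on the waiting times only through $U(t)$, and we have not examined the next one. For the slow and ultraslow walks in two dimensions, Eqs.~\eqref{slowall} and \eqref{ultraall} replace the earlier subdominant terms and supply all further logarithmic orders.

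\end{document}
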